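\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{\sc The exact range of sub-criticality for non-local Schr\"odinger systems with antisymmetric potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the systems $(-\Delta)^{s/2}v=\Omega\,v+f$ in $\R^n$, with $\Omega$ antisymmetric, for all $n\ge1$ and $0<s<n$. Their behaviour is decided by the sign of an explicit number $D(n,s)$. If $D\ge0$, which includes every order when $n\le7$, solutions obey a pointwise bound independent of $\Omega$, and $\Omega$ need not be integrable. If $D<0$, the bound holds with a constant $C\exp(C\|\Omega\|^2_{L^{n/s,2}})$. This growth is optimal, and small potentials in $L^{n/s,q}$, $q>2$, admit solutions which gain integrability in no ball. In particular, the theorem of Da Lio and Rivi\`ere on the line extends to potentials in $L^{n/s}(\R^n)$, with local boundedness as its conclusion, except precisely when $n\ge8$ and $s_n<s<n/2$. Here $s_n\in(2,3)$ is the smaller zero of $D(n,\cdot)$.
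\end{abstract}

\tableofcontents

\section{Introduction}

Let $0<s<n$ and let $L=(-\Delta)^{s/2}$ be the operator of symbol $|\xi|^s$ on $\R^n$. This paper is about maps $v$ with values in $\R^m$ which solve
\begin{equation}\label{sys}
Lv=\Omega\,v\,,
\end{equation}
where $\Omega$ takes values in the space $so(m)$ of antisymmetric matrices. The system is critical for $\Omega\in L^{n/s}$ and $v\in L^{p_*}$, where $p_*=n/(n-s)$. Indeed its right hand side is then merely integrable, and inverting $L$ returns only $v\in L^{p_*,\infty}_{loc}$.

Da Lio and Rivi\`ere \cite[Theorem 1.1]{DLR} proved that for $n=1$ and $s=1/2$ antisymmetry makes the system sub-critical: $v\in L^p_{loc}$ for all $p<\infty$. They also announced local boundedness in a footnote, and later showed that $L^2$ solutions on the line vanish if $\Omega$ is small \cite{DLR2}. Sub-criticality is due to Rivi\`ere \cite{Riv} for $s=2$, $n\ge3$. The case $s=n/2$ is treated by Da Lio \cite{DL} and by Schikorra \cite{Sch}, who also considers orders $s\le1$ in Morrey spaces.

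For general $n$ and $s$ the closest result is that of Da Lio and Schikorra \cite[Proposition 1.4]{DLS}. They obtain a Morrey decay, and hence a gain of integrability, when $\Omega$ is in the Lorentz space $L^{n/s,2}$. For $s<n/2$ this space is smaller than $L^{n/s}$, and they observe that the restriction is not needed when $s=2$. One is left with two questions: for which $n$ and $s$ is it needed, and what is the best estimate that solutions satisfy? We answer both.

\medskip

Let $\psi=\Gamma'/\Gamma$ and
\begin{equation}\label{D}
D=D(n,s):=\psi\Big(\frac n2\Big)+\psi(1)-\psi\Big(\frac s2\Big)-\psi\Big(\frac{n-s}2\Big)\,.
\end{equation}
By Lemma~\ref{signD}, there are numbers $s_n\in(2,3)$, decreasing to $2$, such that
\[
D<0\quad\Longleftrightarrow\quad n\ge8\ \mbox{ and }\ s_n<s<n-s_n\,.
\]
We write $I=L^{-1}$ for the Riesz potential of order $s$, and we set
\begin{align*}
T(v;x,r)&:=r^s\int_{\R^n}\frac{|v(y)|\,dy}{(r+|x-y|)^{n+s}}\,,\\
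[\Omega]^2&:=\sup_{x\in\R^n}\int_0^\infty\Big(r^{s-n}\int_{B_r(x)}|\Omega|\Big)^2\frac{dr}r\,.
\end{align*}
The distribution $Lv$ is defined for $v$ in the space $\mathcal L_s$ of maps with $T(v):=T(v;0,1)<\infty$. Without the square, the integral defining $[\Omega]$ would give the Kato norm of $\Omega$. One has $[\Omega]\le C\|\Omega\|_{L^{n/s,2}}$. Our first main result is the following.

\begin{Theorem}\label{main}
Let $B=B_R(x_0)$, let $\Omega\colon B\to so(m)$ be measurable, and let $v\in\mathcal L_s$. Assume that $\Omega v$ and $f$ are in $L^1(B)$ and that
\[
Lv=\Omega\,v+f\qquad\mbox{in }\mathcal D'(B)\,.
\]
Extend $\Omega$ and $f$ by zero. Then, for almost every $x\in B_{R/2}(x_0)$,
\begin{equation}\label{est}
|v(x)|\le K\,\big(T(v;x_0,R)+I|f|(x)\big)\,,
\end{equation}
where, with $C=C(n,s,m)$,
\begin{itemize}
\item[(i)] $K=C$ if $D\ge0$;
\item[(ii)] $K=C\exp(C[\Omega]^2)$ if $D<0$ and $[\Omega]<\infty$.
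\end{itemize}
\end{Theorem}

No smallness is assumed in either case. For the system of \cite{DLR} we are in case (i). Thus local solutions are bounded uniformly in $\Omega$, the hypothesis $\Omega\in L^2$ can be replaced by $\Omega v\in L^1_{loc}$, and the only solution in $L^2(\R)$ is $v=0$.

Our second main result shows that case (ii) cannot be improved in the Lorentz scale.

\begin{Theorem}\label{counter}
Let $D<0$ and $m\ge2$.
\begin{itemize}
\item[(i)] Let $q_0>2$ and $\varepsilon>0$. There are $\Omega\in\bigcap_{q>2}L^{n/s,q}(\R^n,so(m))$ with $\|\Omega\|_{L^{n/s,q_0}}\le\varepsilon$, and a solution $v\in L^{p_*,1}(\R^n)$ of \eqref{sys} in $\R^n$, such that $v\notin L^p(B)$ for every ball $B$ and every $p>p_*$.
\item[(ii)] There are $c>0$ and bounded, compactly supported, antisymmetric potentials $\Omega^{(k)}$, with $\|\Omega^{(k)}\|_{L^{n/s,2}}\to\infty$, having the following property. If \eqref{est} holds for $\Omega^{(k)}$ on all balls, then $K\ge\exp(c\|\Omega^{(k)}\|^2_{L^{n/s,2}})$.
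\end{itemize}
\end{Theorem}

Together the two theorems give a complete classification.

\begin{Corollary}\label{class}
Let $m\ge2$, $1\le q\le\infty$ and $1/q+1/q'=1$. Consider all $\Omega\in L^{n/s,q}(\R^n,so(m))$ and all solutions $v\in L^{p_*,q'}(\R^n)$ of \eqref{sys} in $\R^n$. The following are equivalent:
\begin{itemize}
\item[(a)] every such $v$ is in $L^p_{loc}$ for some $p>p_*$;
\item[(b)] every such $v$ is locally bounded;
\item[(c)] every such $v$ vanishes;
\item[(d)] $q\le2$ or $D\ge0$.
\end{itemize}
In the Lebesgue case $q=n/s$ they fail exactly when $n\ge8$ and $s_n<s<n/2$.
\end{Corollary}

For instance, if $k\ge2$ is an integer and $n>2k$, the system $(-\Delta)^kv=\Omega v$ with $\Omega\in L^{n/2k}$ is sub-critical if and only if $n\le4k$. This is in contrast with the case $k=1$ of \cite{Riv}. Moreover, boundedness can never be upgraded to continuity.

\begin{Proposition}\label{discont}
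Let $0<s<n$ and $m\ge2$. There are a compactly supported $\Omega\in\bigcap_{q>1}L^{n/s,q}(\R^n,so(m))$ and a bounded solution of \eqref{sys} in $\R^n$ which has no continuous representative.
\end{Proposition}

The works quoted above proceed by a change of gauge. We use antisymmetry instead through the identity $v\cdot\Omega v=0$, which we insert in the following inequality.

\begin{Theorem}\label{quad}
There is a finite family of functions $\zeta_i\in C_c^\infty(B_1)$, depending only on $n$ and $s$ and empty if $D\ge0$, with the following property. For every bounded, compactly supported $g\colon\R^n\to\R^m$ and every $x\in\R^n$,
\[
|Ig(x)|^2\le2\,I(g\cdot Ig)(x)+\sum_i\int_0^\infty\Big|r^{s-n}\int g(y)\,\zeta_i\Big(\frac{y-x}r\Big)dy\Big|^2\frac{dr}r\,.
\]
\end{Theorem}

Without the last term, this is the positivity of $L$ with its fundamental solution as a weight. That notion, and its use for pointwise bounds, are due to Maz'ya (see \cite{Maz}). Eilertsen \cite{Eil} proved the property for $s\le2$ and for $s\ge n-2$, and showed that it fails on an interval of orders when $n\ge8$. The threshold in the dimension therefore comes from their work, and as far as we recall the expression \eqref{D} already occurs as the obstruction in \cite{Eil}. We give a full proof, since we need the whole range $D\ge0$, as well as the form of the defect when $D<0$. On solutions this defect is quadratic in $\Omega$ (Lemma~\ref{moment}), which explains the Lorentz index $2$.

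\begin{Remark}
For $s\le2$, Kato's inequality \cite{Kato} gives formally $L|v|\le|f|$, so Theorem~\ref{main}(i) is what the maximum principle predicts. The statement on the line may thus be regarded as elementary, although we have not found it recorded. This argument is not available for $s>2$.
\end{Remark}

The Lorentz index $2$ also appears in recent counterexamples for other systems with antisymmetric potentials: see Martino and Schikorra \cite{MS} and Schlagenhauf \cite{Schl} for the $n$-Laplacian, and Bayer \cite{Bay} for $-\Delta u=\Omega\cdot\nabla u$. As in \cite{Schl}, our examples wind infinitely often near a point. We deal only with the linear system. We do not treat the additional error terms allowed in \cite{DLS}, and we claim nothing new about fractional harmonic maps.

\medskip

The proofs are arranged in this order.
\begin{itemize}
\item[-] Section~\ref{prel} fixes notation and solves the system for bounded potentials.
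\item[-] Section~\ref{reg} contains the proof of Theorem~\ref{main}.
\item[-] Section~\ref{pos} contains the proof of Theorem~\ref{quad}.
\item[-] Section~\ref{ex} constructs the examples and proves Corollary~\ref{class}.
\item[-] Appendix~\ref{loc} gives three local estimates which are uniform in $\Omega$.
\item[-] Appendix~\ref{gam} gives the facts that we need on the Gamma function.
\end{itemize}

\section{Preliminaries: Riesz potentials and bounded potentials}\label{prel}

We put $a=s/2$ and $b=(n-s)/2$. Then $Ig=G*g$, where
\[
G(x)=c_0|x|^{-2b},\qquad c_0=\frac{\Gamma(b)}{4^a\pi^{n/2}\Gamma(a)}\,.
\]
Balls without a specified centre are centred at $0$, and $L^\infty_c$ is the space of bounded, compactly supported maps. All potentials $\Omega$ are antisymmetric. Lorentz spaces are normed by means of the averaged rearrangement $f^{**}$. The bound $\int_{B_r(x)}|\Omega|\le|B_r|\,\Omega^{**}(|B_r|)$ then gives $[\Omega]\le C\|\Omega\|_{L^{n/s,2}}$.

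For $\varphi\in C_c^\infty$ one has $|L\varphi(x)|\le C_\varphi(1+|x|)^{-n-s}$. Hence, for $u\in\mathcal L_s$,
\begin{equation}\label{triv}
|\langle Lu,\varphi\rangle|=\Big|\int u\cdot L\varphi\Big|\le C_\varphi\,T(u)\,.
\end{equation}
If $g\in L^1$, then $Ig\in\mathcal L_s$ and $LIg=g$.

If $g\in L^1\cap L^\infty$, then $Ig$ belongs to the H\"older--Zygmund space $\mathcal C^s=B^s_{\infty,\infty}$, with norm at most $C(\|g\|_{L^1}+\|g\|_{L^\infty})$. For such $g$ we set
\[
\E(g):=\Big(\int g\cdot Ig\Big)^{1/2}=\|Ig\|_{\dot H^{s/2}}\,.
\]
We have $|\int g\cdot w|\le\E(g)\|w\|_{\dot H^{s/2}}$, and $\|Ig\|_{L^{2p_*}}\le C\E(g)$ by the Sobolev inequality.

We use two classical properties of $H^{s/2}$; see \cite[Chapters 4 and 5]{RS}. First,
\[
\|Zw\|_{H^{s/2}}\le C\|Z\|_{\mathcal C^s}\|w\|_{H^{s/2}}\,.
\]
Second, if $\Phi$ is smooth and $\Phi(0)=0$, then
\[
\|\Phi(w)\|_{H^{s/2}}\le C(\Phi,\|w\|_{L^\infty})\,\|w\|_{H^{s/2}}\,.
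\]

Away from the origin the convolution kernel of $L$ is a multiple of $|x|^{-n-s}$. Cutting it off smoothly, we write
\begin{equation}\label{split}
L=\Lambda+S\,.
\end{equation}
Here $\Lambda$ is an elliptic pseudodifferential operator of order $s$ whose convolution kernel is supported in $B_1$. The kernel of $S$ is smooth and is $O((1+|x|)^{-n-s})$ together with all its derivatives. In particular $u\in\mathcal L_s$ is smooth wherever $Lu=0$.

Suppose that $Lu=\Omega u+f$ in an open set $U$, with $\Omega$ and $f$ bounded. For every ball $B\Subset U$, the map $u-I(\one_BLu)$ is smooth in $B$. A finite bootstrap then shows that $u$ is continuous in $U$, and \eqref{split} gives $u\in H^s_{loc}(U)$.

Finally we set $\mathcal B:=\{f:\ \|f\|_{L^1}\le1,\ \|f\|_{L^\infty}\le1\}$.

\begin{Lemma}\label{res}
Let $\Omega\in L^\infty_c$. For $f\in L^1$, the equation $g=\Omega Ig+f$ has a unique solution $g\in L^1$. It depends continuously on $f$, and it is bounded if $f$ is. The operator $R_\Omega f:=Ig$ satisfies
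\begin{align}
\|R_\Omega f\|_{L^{2p_*}}&\le C&&(f\in\mathcal B),\label{energy}\\
\int R_\Omega f\cdot h&=\int f\cdot R_{-\Omega}h&&(f\in L^1,\ h\in L^1\cap L^\infty),\label{dual}\\
T(R_{-\Omega}h)&\le C\sup_{f\in\mathcal B}\Big|\int h\cdot R_\Omega f\Big|&&(h\in L^1),\label{dualT}
\end{align}
with $C$ independent of $\Omega$.
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{res}.}
The kernel $G$ is the sum of a bounded Lipschitz function and a function of arbitrarily small $L^1$ norm. Hence $\Omega I$ is compact on $L^1$. This operator preserves $L^1\cap L^\infty$, and one of its powers maps $L^1$ into that space. So $g$ is bounded whenever $f$ is.

For bounded $f$, antisymmetry gives
\[
\E(g)^2=\int f\cdot Ig\le\E(f)\,\E(g)\,.
\]
This proves uniqueness and \eqref{energy}. Existence and continuity follow from the Fredholm alternative.

If $g'=-\Omega Ig'+h$, then the identity $\int Ig\cdot g'=\int g\cdot Ig'$ reduces to \eqref{dual}. To get \eqref{dualT}, test $R_{-\Omega}h$ against maps bounded by $(1+|y|)^{-n-s}$ and use \eqref{dual} for $-\Omega$.\hfill$\Box$

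\section{Pointwise bounds for non-local Schr\"odinger systems}\label{reg}

We deduce Theorem~\ref{main} from Theorem~\ref{quad} and the estimates of Appendix~\ref{loc}.

\medskip

\noindent{\bf Proof of Theorem \ref{main}.}
In the three claims below $\Omega\in L^\infty_c$. The letter $K$ stands for a constant of the form given in the theorem, and may change from line to line. Note that $K^2$ is again of this form. The rescaling
\[
u\mapsto u(x+r\,\cdot),\qquad \Omega\mapsto r^s\Omega(x+r\,\cdot),\qquad f\mapsto r^sf(x+r\,\cdot)
\]
preserves both the system and $[\Omega]$.

\medskip

\noindent{\bf Claim 1.} {\it $\|R_\Omega f\|_{L^\infty}\le K$ for every $f\in\mathcal B$.}

\smallskip

\noindent{\bf Proof of Claim 1.}
By approximation in $L^1$ we may assume that $f$ has compact support. Put $\phi=R_\Omega f=Ig$ and $N=1+\|\phi\|_{L^\infty}<\infty$. Since $g\cdot\phi=f\cdot\phi$, we have $I(g\cdot Ig)\le CN$. If $D\ge0$, Theorem~\ref{quad} gives $N^2\le CN$, and we are done.

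Let $D<0$, and set
\[
\omega(x,\rho):=\min\Big\{1,\ \rho^{s-n}\int_{B_{10\rho}(x)}|\Omega|\Big\}\,.
\]
Consider the moments $\rho^{s-n}\int g(y)\zeta_i((y-x)/\rho)\,dy$. For $\rho\le1$, Lemma~\ref{moment} bounds them by $C\omega(x,\rho)T(\phi;x,\rho)+C\rho^s$. For $\rho\ge1$, \eqref{triv} and \eqref{energy} bound them by $CT(\phi;x,\rho)\le C\rho^{-b}$. Theorem~\ref{quad} therefore gives
\begin{equation}\label{star}
|\phi(x)|^2\le CN+C\int_0^1\omega(x,\rho)^2\,T(\phi;x,\rho)^2\,\frac{d\rho}\rho\qquad(x\in\R^n)\,.
\end{equation}

We estimate $\phi(0)$ by averaging \eqref{star} over balls. Put
\[
\beta(r):=\omega(0,2r),\qquad X(r):=1+\sup_{\rho\ge r}\fint_{B_\rho}|\phi|^2\,.
\]
The function $X$ is bounded and nonincreasing. It satisfies $X(r)\le2^nX(2r)$ and $T(\phi;0,r)^2\le CX(r)$. We shall show that, for all $r>0$,
\begin{equation}\label{gron}
\fint_{B_r}|\phi|^2\le CN+\frac12X(r)+C\int_r^\infty\beta(\rho)^2X(\rho)\,\frac{d\rho}\rho\,.
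\end{equation}
For $r\ge1$ this follows from \eqref{energy}. Let $r<1$, and let $\delta\in(0,1)$ be a constant to be fixed.

\smallskip

$\bullet$ {\it The case $\beta(r)\le\delta$.} For $x\in B_r$ and $\rho\ge r$ we have $\omega(x,\rho)\le C\beta(\rho)$ and $T(\phi;x,\rho)^2\le CX(\rho)$. So these scales contribute at most the last term of \eqref{gron}.

For $x\in B_r$ and $\rho<r$ we have
\[
T(\phi;x,\rho)\le C\mathcal M(\one_{B_{2r}}\phi)(x)+CT(\phi;0,r)\,,
\]
where $\mathcal M$ is the Hardy--Littlewood maximal function. The maximal theorem and \eqref{cacc2} give
\[
\Big(\fint_{B_r}T(\phi;x,\rho)^{2p_*}dx\Big)^{1/p_*}\le CX(r)\,.
\]
Since $\beta(r)<1$, Fubini's theorem gives $\fint_{B_r}\omega(x,\rho)\,dx\le C(\rho/r)^s\beta(r)$. We apply H\"older's inequality with exponents $n/s$ and $p_*$, and use $\omega\le1$:
\begin{align*}
\int_0^r\fint_{B_r}\omega(x,\rho)^2T(\phi;x,\rho)^2\,dx\,\frac{d\rho}\rho
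&\le CX(r)\int_0^r\big((\rho/r)^s\delta\big)^{s/n}\frac{d\rho}\rho\\
&\le C\delta^{s/n}X(r)\,.
\end{align*}
We fix $\delta=\delta(n,s,m)$ so small that \eqref{gron} follows from \eqref{star}.

\smallskip

$\bullet$ {\it The case $\beta(r)>\delta$.} For $r<\rho<2r$ we have $\beta(\rho)\ge2^{s-n}\delta$ and $X(\rho)\ge2^{-n}X(r)$. Hence the last term of \eqref{gron} alone exceeds $X(r)$ if $C$ is large.

\smallskip

This proves \eqref{gron}. Its right hand side is nonincreasing in $r$, so it also bounds $X(r)-1$. We absorb $X(r)/2$ and apply Gronwall's lemma:
\[
X(r)\le CN\exp\Big(C\int_0^\infty\beta(\rho)^2\frac{d\rho}\rho\Big)\le CN\exp(C[\Omega]^2)\,.
\]
Since $\phi$ is continuous, $|\phi(0)|^2\le KN$. The same bound holds at every point, so $N^2\le KN$.\hfill$\Box$

\medskip

\noindent{\bf Claim 2.} {\it If $u\in\mathcal L_s$ solves $Lu=\Omega u$ in $B_r(x)$, then
\begin{equation}\label{hom}
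|u(x)|\le K\,T(u;x,r)\,.
\end{equation}
Moreover, for all $f\in L^1$, $x\in\R^n$ and $r>0$,}
\begin{equation}\label{tail}
T(R_\Omega f;x,r)\le Kr^{s-n}\|f\|_{L^1}\,.
\end{equation}

\noindent{\bf Proof of Claim 2.}
Rescale $B_r(x)$ to $B_{10}$. By Lemma~\ref{transfer} and Claim 1, $|\int u\cdot h|\le KT(u)\|h\|_{L^1}$ for every bounded $h$ vanishing outside $B_1$. This gives \eqref{hom}. At unit scale, \eqref{tail} follows from \eqref{dualT} and Claim 1, both applied to $-\Omega$.\hfill$\Box$

\medskip

\noindent{\bf Claim 3.} {\it $|R_\Omega f|\le K\,I|f|$ almost everywhere, for every $f\in L^1$.}

\smallskip

\noindent{\bf Proof of Claim 3.}
By truncation we may assume that $f\in L^\infty_c$. Fix $x$, and let $f_j$ be the restriction of $f$ to $\{2^j\le|y-x|<2^{j+1}\}$. The map $R_\Omega f_j$ solves \eqref{sys} in $B_{2^j}(x)$. By Claim 2,
\[
|R_\Omega f_j(x)|\le K2^{j(s-n)}\|f_j\|_{L^1}\le K\,I|f_j|(x)\,.
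\]
By Claim 1 and rescaling, $\|R_\Omega(\one_{B_\rho(x)}f)\|_{L^\infty}\le K\rho^s\|f\|_{L^\infty}$, which tends to $0$ with $\rho$. We may therefore sum over $j\in\mathbb Z$.\hfill$\Box$

\medskip

\noindent{\bf End of the proof of Theorem \ref{main}.}
Let now $\Omega$, $v$ and $f$ be as in the statement. Set
\[
\Omega_k=\one_{\{|\Omega|\le k\}}\Omega,\qquad f_k=f+(\Omega-\Omega_k)v,\qquad u_k=v-R_{\Omega_k}f_k\,.
\]
Then $\Omega_k\in L^\infty_c$, $[\Omega_k]\le[\Omega]$, and $Lu_k=\Omega_ku_k$ in $B$. For $x\in B_{R/2}(x_0)$, Claim 2 with $r=R/2$ gives
\[
|u_k(x)|\le K\,T(v;x_0,R)+KR^{s-n}\|f_k\|_{L^1}\,.
\]
As $f_k$ vanishes outside $B$, we have $R^{s-n}\|f_k\|_{L^1}\le C\,I|f_k|(x)$. Adding Claim 3, we obtain almost everywhere in $B_{R/2}(x_0)$
\[
|v|\le K\Big(T(v;x_0,R)+I|f|+I\big(\one_{\{|\Omega|>k\}}|\Omega v|\big)\Big)\,.
\]
The last term tends to $0$ wherever $I|\Omega v|$ is finite, that is, almost everywhere.\hfill$\Box$

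\section{Weighted positivity and its defect: the proof of Theorem~\ref{quad}}\label{pos}

{\bf Proof of Theorem \ref{quad}.} We may take $x=0$.

\medskip

\noindent{\bf Step 1:} {\it the Riesz potential on the cylinder.}
Write $y=e^{-t}\theta$ with $\theta\in S^{n-1}$, and let $d\theta$ be the uniform probability measure on the sphere. With $c_1=c_0|S^{n-1}|$, put
\[
u(t,\theta)=c_1e^{-st}g(e^{-t}\theta),\qquad k(\tau;\theta,\theta')=|e^{-\tau}\theta-\theta'|^{-2b}\,.
\]
A change of variables gives
\begin{equation}\label{cyl}
Ig(e^{-t}\theta)=\iint k(t-t';\theta,\theta')\,u(t',\theta')\,d\theta'dt',\qquad Ig(0)=\iint u\,d\theta\,dt\,.
\end{equation}

The kernel $\tilde k=k-\one_{\{\tau>0\}}$ has a singularity of order $n-s<n$. It is $O(e^{-\tau})$ as $\tau\to+\infty$ and $O(e^{2b\tau})$ as $\tau\to-\infty$. So it is integrable in $(\tau,\theta')$, and it defines a bounded operator on $L^2(\R\times S^{n-1})$.

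By rotation invariance, $k(\tau;\cdot,\cdot)$ acts on spherical harmonics $Y$ of degree $\ell$ as a scalar $k_\ell(\tau)$. (If $n=1$, only $\ell=0,1$ occur.) Then $\tilde k$ acts as $\tilde k_\ell=k_\ell-\delta_{\ell0}\one_{\{\tau>0\}}$.

Let $j=\ell/2$ and $0<\Re w<b$. The classical formula for the Fourier transform of homogeneous functions \cite[Chapter IV, Theorem 4.1]{SW} gives
\[
I\big(|y|^{-s-2w}Y\big)=4^{-a}\frac{\Gamma(j+w)\,\Gamma(j+b-w)}{\Gamma(j+a+w)\,\Gamma(j+a+b-w)}\,|y|^{-2w}Y\,.
\]
In terms of \eqref{cyl}, this says that $\int e^{-2w\tau}k_\ell(\tau)\,d\tau=M_\ell(w)$, where
\begin{equation}\label{M}
M_\ell(w):=\frac{\Gamma(a)\Gamma(a+b)}{2\Gamma(b)}\ \frac{\Gamma(j+w)\,\Gamma(j+b-w)}{\Gamma(j+a+w)\,\Gamma(j+a+b-w)}\,.
\end{equation}
By analytic continuation, the Laplace transform of $\tilde k_\ell$ equals $M_\ell(w)-\delta_{\ell0}/(2w)$ in the strip $-1/2<\Re w<b$.

Let $\sigma_\ell$ be twice the real part of the Fourier transform of $\tilde k_\ell$. It is a bounded function, and $\sigma_\ell(\xi)=2\Re M_\ell(i\xi/2)$ for $\xi\neq0$.

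\medskip

\noindent{\bf Step 2:} {\it the sign of $\sigma_\ell$.}
Let
\begin{equation}\label{F}
F(w):=\frac{\Gamma(w)\,\Gamma(w+a+b)}{\Gamma(w+a)\,\Gamma(w+b)}\,.
\end{equation}
With $w=(\ell+i\xi)/2$, formula \eqref{M} reads
\[
M_\ell(i\xi/2)=\frac{\Gamma(a)\Gamma(a+b)}{2\Gamma(b)}\ \frac{|\Gamma(w+b)|^2}{|\Gamma(w+a+b)|^2}\ F(w)\,.
\]
So $\sigma_\ell(\xi)$ has the sign of $\Re F(w)$. If $D\ge0$, all the $\sigma_\ell$ are nonnegative by Lemma~\ref{ReF}.

In every case, Stirling's formula shows that $F(w)\to1$ as $|w|\to\infty$ with $\Re w\ge0$. Hence there are $\ell_0$ and $\xi_0$ such that $\sigma_\ell(\xi)\ge0$ unless $\ell\le\ell_0$ and $|\xi|\le\xi_0$. Taking a large multiple of a narrow bump function, we find a real $\varphi\in C_c^\infty((0,\infty))$ such that $\sigma_\ell\ge-|\hat\varphi|^2$ on $\R$ for all $\ell\le\ell_0$.

\medskip

\noindent{\bf Step 3:} {\it conclusion.}
Since $g\in L^\infty_c$, the map $u$ is in $L^1\cap L^2$ of the cylinder. Expand $u=\sum_Yu_Y(t)Y(\theta)$ in a real orthonormal basis of spherical harmonics, and let $\ell(Y)$ be the degree of $Y$.

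The quadratic form of the kernel $k$ at $u$ is $I(g\cdot Ig)(0)$. That of $\one_{\{\tau>0\}}$ is $\frac12|\iint u|^2=\frac12|Ig(0)|^2$. By Plancherel's theorem,
\[
2I(g\cdot Ig)(0)-|Ig(0)|^2=\frac1{2\pi}\sum_Y\int\sigma_{\ell(Y)}(\xi)\,|\hat u_Y(\xi)|^2\,d\xi\,.
\]
If $D\ge0$, this is nonnegative. In general it is at least
\[
-\sum_{\ell(Y)\le\ell_0}\int\Big|\int\varphi(t-t')\,u_Y(t)\,dt\Big|^2dt'\,.
\]
With $r=e^{-t'}$, the inner integral equals $r^{s-n}\int g(y)\zeta_Y(y/r)\,dy$, where
\[
\zeta_Y(y)=G(y)\,\varphi(-\log|y|)\,Y(y/|y|)\,.
\]
These finitely many functions belong to $C_c^\infty(B_1)$.\hfill$\Box$

\section{Singular solutions}\label{ex}

It is enough to treat $m=2$, since further components may be set equal to zero. We identify $\R^2$ with $\C$, so that an antisymmetric potential is a purely imaginary function and the system is $\C$-linear.

Radial maps are regarded as functions of $t=-\log|x|$. By \eqref{cyl},
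\begin{equation}\label{rad}
g=c_1^{-1}|x|^{-s}u(t)\quad\Longrightarrow\quad Ig=(k_0*u)(t)\,.
\end{equation}
We begin with a single singular point.

\begin{Lemma}\label{onepoint}
Let $D<0$. There are $c_2>0$ and $\rho_0\in(0,1)$ with the following property. For $0<\rho\le\rho_0$, let
\[
\Omega_\rho(x)=-\frac{i\,c_2\,\one_{B_\rho}(x)}{|x|^s\,(\log(1/|x|))^{1/2}}\,.
\]
Then there is a radial $v_\rho$ such that $g_\rho:=\Omega_\rho v_\rho\in L^1$, $v_\rho=Ig_\rho$ and $|v_\rho|\le C_\rho|x|^{s-n}$. Moreover $|x|^{n-s}v_\rho\to1$ at infinity, and
\begin{equation}\label{asym}
|v_\rho(x)|\asymp|x|^{s-n}\,(\log(1/|x|))^{-2}\qquad\mbox{as }x\to0\,.
\end{equation}
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{onepoint}.}

\noindent{\bf Step 1:} {\it reduction to a first order equation.}
By Lemma~\ref{signD} we have $2<s<n-2$. The derivative $\partial_\tau k$ is bounded by $Ce^{-\tau}|e^{-\tau}\theta-\theta'|^{-2b-1}$, and $2b+1<n-1$. Hence $k_0$ is of class $C^1$, and $\kappa:=k_0'$ satisfies $|\kappa(\tau)|\le Ce^{-|\tau|}$. By \eqref{M},
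\[
\int e^{-2w\tau}\kappa(\tau)\,d\tau=2wM_0(w)=1+Dw+O(w^2)\,.
\]
Therefore
\begin{equation}\label{mu}
\int\kappa(\tau)\,d\tau=1,\qquad\mu:=\int\tau\,\kappa(\tau)\,d\tau=-\frac D2>0\,.
\end{equation}

Let $t_0=-\log\rho$ and $\omega(t)=(2/(\mu t))^{1/2}\,\one_{\{t>t_0\}}$. We choose $c_2$ so that $\Omega_\rho=-ic_1^{-1}|x|^{-s}\omega(t)$.

Let $P$ be absolutely continuous, with $P'\in L^1(\R)$ and $P(+\infty)=0$. Take $u=-e^{2bt}P'(t)$ in \eqref{rad}, so that $g\in L^1$. We use the identity $e^{-2b\tau}k_0(\tau)=k_0(-\tau)$ and integrate by parts:
\begin{equation}\label{vP}
Ig=-e^{2bt}\int k_0(\tau)P'(t+\tau)\,d\tau=|x|^{s-n}\int\kappa(\tau)P(t+\tau)\,d\tau\,.
\end{equation}
The equation $g=\Omega_\rho Ig$ thus becomes $P'(t)=i\omega(t)\int\kappa(\tau)P(t+\tau)\,d\tau$. For $P(t)=\exp\int_{t_0}^tz$, it reads
\begin{equation}\label{ricc}
z(t)=i\omega(t)\int\kappa(\tau)\,e^{A(t,\tau)}d\tau,\qquad A(t,\tau):=\int_t^{t+\tau}z\,.
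\end{equation}

\noindent{\bf Step 2:} {\it solution of \eqref{ricc}.}
Let $C_1=\int(1+|\tau|)|\kappa(\tau)|e^{|\tau|/2}d\tau$, and take $\rho_0$ so small that $C_1\omega\le1/2$. On the closed set $\{z\in L^\infty(\R,\C):|z|\le C_1\omega\}$ we have $|A|\le|\tau|/2$. The right hand side of \eqref{ricc} maps this set into itself, with Lipschitz constant at most $1/2$. Let $z$ be its fixed point.

\medskip

\noindent{\bf Step 3:} {\it asymptotics.}
Let $t\to\infty$. The range $|\tau|>t/2$ contributes $O(e^{-t/4})$ to the integral in \eqref{ricc}. For $|\tau|\le t/2$ we have $|A|\le C|\tau|t^{-1/2}$ and $|e^A-1-A|\le|A|^2e^{|\tau|/2}$. Hence
\[
\int\kappa\,e^A\,d\tau=1+\int_{|\tau|\le t/2}\kappa\,A\,d\tau+O(t^{-1})\,.
\]
This gives first $z=i\omega+O(t^{-1})$. It follows that $A=i\tau\omega(t)+O((|\tau|+\tau^2)/t)$ for $|\tau|\le t/2$. Substituting once more and using \eqref{mu}, we find
\[
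z=i\omega-\mu\omega^2+O(t^{-3/2})=i\omega-\frac2t+O(t^{-3/2})\,.
\]
So $|P|\asymp t^{-2}$ and $|P'|\asymp t^{-5/2}$, and $P$ has the properties required in Step 1.

Let $v_\rho$ be given by \eqref{vP}. The last integral in \eqref{vP} is bounded, and it equals $P(t)(1+o(1))$ as $t\to+\infty$. It tends to $1$ as $t\to-\infty$, because $P=1$ for $t\le t_0$.\hfill$\Box$

\medskip

By \eqref{asym}, $v_\rho$ belongs to $L^{p_*,1}_{loc}$, but to no $L^p$ with $p>p_*$ near the origin. Also, for every $2<q\le\infty$, the norm $\|\Omega_\rho\|_{L^{n/s,q}}$ is finite and tends to $0$ with $\rho$.

\medskip

\noindent{\bf Proof of Theorem \ref{counter}(i).}

\noindent{\bf Step 1:} {\it the potential.}
Fix $1<p_1<\min\{n/s,p_*\}$ and define $p_2$ by $1/p_2=1/p_1-s/n$, so that $p_2>p_*$. By O'Neil's inequalities \cite{ON}, $I$ maps $L^{p_1}$ to $L^{p_2,p_1}$, and
\begin{equation}\label{oneil}
\|\Omega If\|_{L^{p_1}}\le C_2\|\Omega\|_{L^{n/s,\infty}}\|f\|_{L^{p_1}}\,.
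\end{equation}
We may assume that $C_2\varepsilon\le1/2$.

Let $(x_j)_{j\ge1}$ be a dense sequence of distinct points. Given radii $\rho_j$, denote by $\Omega_j$, $v_j$ and $g_j$ the translates to $x_j$ of $\Omega_{\rho_j}$, $v_{\rho_j}$ and $g_{\rho_j}$. We choose $\rho_j$ inductively, so small that
\begin{gather*}
\|\Omega_j\|_{L^{n/s,q}}\le2^{-j}\varepsilon\quad\mbox{for }q\in\{q_0,\,2+1/j,\,\infty\},\\
\|\Omega_jv_l\|_{L^{p_1}}\le2^{-j}\quad\mbox{for }l<j,\qquad\int_{B_{\rho_j}(x_j)}(1+|y|)^{p_1'}dy\le2^{-j}\,.
\end{gather*}
The second condition can be met because $v_l$ is bounded near $x_j$. Then $\Omega:=\sum_j\Omega_j$ has the required integrability and smallness.

\medskip

\noindent{\bf Step 2:} {\it a solution singular at $x_j$.}
For $l\ne j$, the product $\Omega_lv_j$ is in $L^{p_1}$, because it has compact support and its factors are singular at different points. By the choice of the radii, $(\Omega-\Omega_j)v_j\in L^{p_1}$. By \eqref{oneil}, there is $f_j\in L^{p_1}$ with
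\[
f_j=\Omega If_j+(\Omega-\Omega_j)v_j\,.
\]
It vanishes outside $\bigcup_lB_{\rho_l}(x_l)$, so $(1+|y|)f_j\in L^1$ by H\"older's inequality.

The map $V_j=v_j+If_j$ satisfies $LV_j=g_j+f_j=\Omega V_j$. Since $If_j\in L^{p_2}$, it is in $L^{p_2}_{loc}$ away from $x_j$. Near $x_j$ it is in no $L^p$ with $p>p_*$.

\medskip

\noindent{\bf Step 3:} {\it decay at infinity.}
Write $G=G_0+G_1$ with $G_0=\min\{G,1\}$, and put $\lambda_j=\int(g_j+f_j)$. We claim that
\begin{equation}\label{decay}
V_j-\lambda_jG_0\in L^{p_*,1}(\R^n)\,.
\end{equation}
Indeed $\nabla G_0\in L^{p_*,1}$, so Minkowski's inequality gives
\[
\|G_0*(g_j+f_j)-\lambda_jG_0\|_{L^{p_*,1}}\le C\int|y|\,|g_j+f_j|\,dy<\infty\,.
\]
Next, $G_1*f_j\in L^1\cap L^{p_2}\subset L^{p_*,1}$. Finally $G_1*g_j=v_j-G_0*g_j$ has compact support and is locally in $L^{p_*,1}$. This proves \eqref{decay}.

\medskip

\noindent{\bf Step 4:} {\it a category argument.}
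Let $\mathcal X$ be the space of solutions of \eqref{sys} in $L^{p_*,1}(\R^n,\C)$. It is a Banach space, because $v\mapsto\Omega v$ is continuous from $L^{p_*,1}$ to $L^1$.

Given a ball $B$, choose distinct $x_j,x_l\in B$ and $(\alpha,\alpha')\in\C^2\setminus\{0\}$ with $\alpha\lambda_j+\alpha'\lambda_l=0$. By \eqref{decay}, $\alpha V_j+\alpha'V_l\in\mathcal X$. By Step 2, this map is in no $L^p(B)$ with $p>p_*$.

Each set $\{v\in\mathcal X:\|v\|_{L^p(B)}\le N\}$ is closed, by Fatou's lemma. For $p>p_*$ it lies in a proper subspace, so its interior is empty. We let $B$ run through the rational balls, $p$ through the rationals larger than $p_*$, and $N$ through the integers. Baire's theorem gives $v\in\mathcal X$ outside all these sets.\hfill$\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{counter}(ii).}
Take $\rho=\rho_0$ in Lemma~\ref{onepoint}. For large $k$, put
\[
\Omega^{(k)}=\one_{\{|x|>e^{-k}\}}\Omega_\rho,\qquad f^{(k)}=\one_{\{|x|\le e^{-k}\}}g_\rho\,.
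\]
Then $Lv_\rho=\Omega^{(k)}v_\rho+f^{(k)}$, and
\[
\|\Omega^{(k)}\|^2_{L^{n/s,2}}\asymp\int_{t_0}^k\frac{dt}t\asymp\log k,\qquad\|f^{(k)}\|_{L^1}\le C\int_k^\infty t^{-5/2}dt\le Ck^{-3/2}\,.
\]
We apply \eqref{est} on $B_R$ and let $R\to\infty$. Since $T(v_\rho;0,R)\le CR^{s-n}$, we get $|v_\rho|\le K\,I|f^{(k)}|$. Letting $|x|\to\infty$ gives $1\le c_0K\|f^{(k)}\|_{L^1}$. Hence $K\ge k^{3/2}/C$, which is the assertion for large $k$.\hfill$\Box$

\medskip

\noindent{\bf Proof of Corollary \ref{class}.}
Assume (d). H\"older's inequality gives $\Omega v\in L^1$, and $[\Omega]<\infty$ if $q\le2$. Since $v\in L^{p_*,\infty}$, we have $T(v;0,R)=O(R^{s-n})$. Letting $R\to\infty$ in Theorem~\ref{main} gives (c). Clearly (c) implies (b), and (b) implies (a). If (d) fails, then (a) fails by Theorem~\ref{counter}(i). The last assertion follows from Lemma~\ref{signD}.\hfill$\Box$

\medskip

\noindent{\bf Proof of Proposition \ref{discont}.}
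Let $\omega(t)=\varepsilon t^{-1}\one_{\{t>1\}}$ and $\Theta(t)=\int_{-\infty}^t\omega$. The potential $\Omega=ic_1^{-1}|x|^{-s}\omega(t)$ has the stated integrability. For $v\in L^\infty(\R,\C)$, set
\[
Wv=\tilde k_0*(i\omega v),\qquad P_v(t)=e^{i\Theta(t)}\Big(1+\int_{-\infty}^te^{-i\Theta}\,i\omega\,Wv\Big)\,.
\]
The linear part of the affine map $v\mapsto P_v+Wv$ has norm at most
\[
\|\tilde k_0\|_{L^1}\big(\|\omega\|_{L^2}^2+\|\omega\|_{L^\infty}\big)\,.
\]
For small $\varepsilon$ this map therefore has a fixed point $v$, and $|v-e^{i\Theta}|\le1/4$.

We have $P_v'=i\omega v$, and $P_v=1$ for $t\le1$. Thus $v=1+k_0*(i\omega v)$. By \eqref{rad}, $v=1+I(\Omega v)$, so $v$ solves \eqref{sys}. Since $\Theta=\varepsilon\log t\to\infty$, the map $v$ has no essential limit at $x=0$.\hfill$\Box$

\appendix

\section{Local estimates uniform in the potential}\label{loc}

In this appendix $\Omega\in L^\infty_c$ and $u\in\mathcal L_s$. No constant depends on $\Omega$, and we use only Section~\ref{prel}.

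\begin{Lemma}\label{cacc}
Let $Lu=\Omega u+f$ in an open set $U$, with $f$ bounded. For every $\eta\in C_c^\infty(U)$,
\[
\|\eta u\|_{H^{s/2}}\le C_{\eta,U}\big(T(u)+\|f\|_{L^\infty}\big)\,.
\]
In particular, if $U=B_{3r}$, then
\begin{equation}\label{cacc2}
\Big(\fint_{B_{2r}}|u|^{2p_*}\Big)^{1/(2p_*)}\le C\big(T(u;0,r)+r^s\|f\|_{L^\infty}\big)\,.
\end{equation}
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{cacc}.}
By a partition of unity and rescaling, we may assume that $U=B_1$ and $\eta\in C_c^\infty(B_{1/4})$. We normalize $T(u)+\|f\|_{L^\infty}=1$.

Let $r_j=3/4-2^{-j-1}$ for $j\ge0$. Take cut-off functions $\eta_j$ equal to $1$ on $B_{r_j}$, supported in $B_{(r_j+r_{j+1})/2}$, with $|\nabla^l\eta_j|\le C_l2^{jl}$. Put $u_j=\eta_ju$ and $e_j=1+\|u_j\|_{H^{s/2}}$. Since $u\in H^s_{loc}(B_1)$, the sequence $e_j$ grows at most exponentially.

We pair with $u_j$ the identity
\[
Lu_j=\eta_j(\Omega u+f)+[L,\eta_j]u_{j+1}-\eta_jL\big((1-\eta_{j+1})u\big)\,.
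\]
The term containing $\Omega$ vanishes. As $\|u_j\|_{L^1}\le C$, the term containing $f$ contributes at most $C$. The last term contributes at most $C2^{j(n+s)}$, because the supports of $\eta_j$ and $1-\eta_{j+1}$ are $2^{-j-3}$ apart.

For the commutator, let $\gamma=\min\{1,s\}$ and $\langle\xi\rangle=1+|\xi|$. We have
\begin{align*}
\big||\xi|^s-|\xi'|^s\big|&\le C\langle\xi-\xi'\rangle^s\langle\xi'\rangle^{s-\gamma}\\
&\le C\langle\xi-\xi'\rangle^{3s/2}\langle\xi\rangle^{s/2}\langle\xi'\rangle^{s/2-\gamma}\,.
\end{align*}
By Young's inequality,
\[
\|[L,\eta_j]u_{j+1}\|_{H^{-s/2}}\le C\|\langle\cdot\rangle^{3s/2}\hat\eta_j\|_{L^1}\,\|u_{j+1}\|_{H^{s/2-\gamma}}\le C^{j+1}e_{j+1}^\vartheta\,.
\]
Here $\vartheta=\vartheta(n,s)\in(0,1)$ comes from interpolating between $H^{s/2}$ and $H^{-n}\supset L^1$.

Since $\|u_j\|^2_{H^{s/2}}\le C\int u_j\cdot Lu_j+C\|u_j\|_{L^1}^2$, we obtain $e_j\le C^{j+1}e_{j+1}^\vartheta$. Iterating,
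\[
\log e_0\le\sum_{j\ge0}(j+1)\vartheta^j\log C+\lim_{j\to\infty}\vartheta^j\log e_j\,,
\]
and the limit is zero. This proves the first estimate. The Sobolev inequality and rescaling give \eqref{cacc2}.\hfill$\Box$

\medskip

The next lemma transfers estimates from the global solutions $R_\Omega f$ to local solutions.

\begin{Lemma}\label{transfer}
Let $Lu=\Omega u$ in $B_{10}$, and let $h$ be bounded and vanish outside $B_1$. Then
\[
\Big|\int u\cdot h\Big|\le C\,T(u)\,\sup_{f\in\mathcal B}\Big|\int h\cdot R_\Omega f\Big|\,.
\]
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{transfer}.}
Let $\eta\in C_c^\infty(B_5)$ be equal to $1$ on $B_4$. The map $\eta u$ is in $H^s$ and has compact support. So $L(\eta u)\in L^1$, and mollification shows that $\eta u=IL(\eta u)$. Therefore $\eta u=R_\Omega\tilde f$, where, with the notation of \eqref{split},
\[
\tilde f=L(\eta u)-\Omega\,\eta u=[\Lambda,\eta]u+[S,\eta]u\,.
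\]
Let $\phi=R_{-\Omega}h$. By \eqref{dual}, $\int u\cdot h=\int\tilde f\cdot\phi$.

We have $|[S,\eta]u(x)|\le CT(u)(1+|x|)^{-n-s}$. So this term contributes at most $CT(u)T(\phi)$.

Let $U=\{2<|x|<7\}$, and let $\tilde\eta\in C_c^\infty(U)$ be equal to $1$ near $\{3\le|x|\le6\}$. Since the kernel of $\Lambda$ is supported in $B_1$, we have $[\Lambda,\eta]u=\tilde\eta\,[\Lambda,\eta](\tilde\eta u)$. In $U$ we have both $Lu=\Omega u$ and $L\phi=-\Omega\phi$. By Lemma~\ref{cacc},
\[
\Big|\int[\Lambda,\eta]u\cdot\phi\Big|\le C\|\tilde\eta u\|_{H^{s/2}}\|\tilde\eta\phi\|_{H^{s/2}}\le C\,T(u)\,T(\phi)\,.
\]
It remains to apply \eqref{dualT}.\hfill$\Box$

\medskip

The last estimate says that smooth moments of $\Omega u$ are as small as if $u$ were already known to be bounded. The proof cuts out a set of small capacity by truncating a potential, a standard device of potential theory (see \cite{AH}).

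\begin{Lemma}\label{moment}
Let $Lu=\Omega u+f$ in $B_{10}$, with $f$ bounded, and let $\zeta\in C_c^\infty(B_1,\R^m)$. Then
\[
|\langle Lu,\zeta\rangle|\le C_\zeta\Big(\min\big\{1,\|\Omega\|_{L^1(B_{10})}\big\}\,T(u)+\|f\|_{L^\infty}\Big)\,.
\]
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{moment}.}

\noindent{\bf Step 1:} {\it reductions.}
We may set $\Omega$ and $f$ equal to zero outside $B_{10}$. Let $\omega=\|\Omega\|_{L^1}$. By \eqref{triv} we may assume that $\omega\le1$. By \eqref{energy}, $T(R_\Omega f)\le C\|f\|_{L^\infty}$. Subtracting $R_\Omega f$ from $u$ and using \eqref{triv} again, we may also assume that $f=0$.

Then $\langle Lu,\zeta\rangle=-\int u\cdot\Omega\zeta$. By Lemma~\ref{transfer} with $h=\Omega\zeta$, it suffices to prove that
\begin{equation}\label{goal}
\Big|\int g\cdot\zeta\Big|\le C_\zeta\,\omega\qquad\mbox{for }g=\Omega R_\Omega f_0,\quad f_0\in\mathcal B\,.
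\end{equation}
With $H=If_0$, we have $g=\Omega(H+Ig)$ and $\|H\|_{\mathcal C^s}\le C$.

\medskip

\noindent{\bf Step 2:} {\it a cut-off function adapted to $\Omega$.}
The set $\{\nu:0\le\nu\le|\Omega|\}$ is convex and weakly compact in $L^2(B_{10})$. Let $\nu$ minimize $\frac12\E(\nu)^2-\int\nu$ on it. The function $V=I\nu$ is continuous, and minimality gives
\[
V\le1\ \mbox{ a.e. on }\{\nu>0\},\qquad V\ge1\ \mbox{ a.e. on }\{\nu<|\Omega|\}\,.
\]
The first inequality gives $\E(\nu)^2\le\omega$, and $V\le1$ on the support of $\nu$. If $x'$ is a point of this support nearest to $x$, then $|x'-y|\le2|x-y|$ on the support. Hence $V\le2^{n-s}$ everywhere.

Let $\eta$ be a cut-off function equal to $1$ on $B_{10}$. Let $\Phi\colon\R\to[0,1]$ be smooth, with $\Phi(0)=0$ and $\Phi=1$ on $[1,\infty)$. Then $\chi=\Phi(\eta V)$ satisfies
\[
\|\chi\|_{H^{s/2}}\le C\|\eta V\|_{H^{s/2}}\le C\E(\nu)\le C\omega^{1/2},\qquad(1-\chi)|\Omega|\le\nu\,.
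\]

\noindent{\bf Step 3:} {\it proof of \eqref{goal}.}
Write $|Ig|=Ig\cdot e$ with $|e|\le1$. Since $G>0$,
\[
\int|Ig|\,\nu\le\E(g)\,\E(e\nu)\le\E(g)\,\E(\nu)\,.
\]
For $Z\in\mathcal C^s$, we split $Z=\chi Z+(1-\chi)Z$ and obtain
\begin{align*}
\Big|\int g\cdot Z\Big|&\le C\E(g)\|\chi Z\|_{H^{s/2}}+\|Z\|_{L^\infty}\int\big(|H|+|Ig|\big)\nu\\
&\le C\|Z\|_{\mathcal C^s}\big(\omega+\omega^{1/2}\E(g)\big)\,.
\end{align*}
By antisymmetry $g\cdot(H+Ig)=0$, so $\E(g)^2=-\int g\cdot H$. The choice $Z=H$ therefore gives $\E(g)\le C\omega^{1/2}$. The choice $Z=\zeta$ then gives \eqref{goal}.\hfill$\Box$

\section{Estimates for the Gamma function}\label{gam}

The classical identities used here can be found in \cite[Chapters 1 and 2]{AAR}.

\begin{Lemma}\label{signD}
If $n\le7$, then $D>0$ for all $s$. If $n\ge8$, there is $s_n\in(2,3)$ such that $D<0$ exactly for $s_n<s<n-s_n$. The sequence $s_n$ decreases to $2$.
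\end{Lemma}

\noindent{\bf Proof of Lemma \ref{signD}.}
We have $D=\psi(a+b)+\psi(1)-\psi(a)-\psi(b)$, and $\psi'$ is strictly decreasing. So $D$ is strictly decreasing in each of $a$ and $b$. For fixed $n$, it is a strictly convex function of $s$, symmetric about $n/2$. The known values of $\psi$ give
\begin{gather*}
D(n,2)=\frac2{n-2}>0\quad(n\ge3),\\
D\Big(7,\frac72\Big)=\frac25+4\log2-\pi>0,\qquad D(8,3)=4\log2-\frac{17}6<0\,.
\end{gather*}
For $n\le7$ it follows that $D(n,s)\ge D(n,n/2)\ge D(7,7/2)>0$. For $n\ge8$ we have $D(n,3)<0<D(n,2)$, which gives $s_n$. Finally, for fixed $s>2$, $D(n,s)$ decreases to $\psi(1)-\psi(s/2)<0$ as $n\to\infty$.\hfill$\Box$

\begin{Lemma}\label{ReF}
Let $F$ be given by \eqref{F}. If $D\ge0$, then $\Re F(w)\ge0$ for $\Re w\ge0$, $w\ne0$.
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{ReF}.}

$\bullet$ {\it The case $\min\{a,b\}\le1$.} By symmetry we may assume that $b\le1$. By conjugation and continuity we may assume that $\operatorname{Im}w>0$. The function $\alpha(x)=\arg(w+x)$ is convex on $[0,\infty)$, takes values in $(0,\pi/2]$ and decreases to $0$. So $\beta(x)=\alpha(x)-\alpha(x+a)$ also decreases to $0$. From the product formula
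\[
F(w)=\prod_{l\ge0}\frac{(w+l+a)(w+l+b)}{(w+l)(w+l+a+b)}
\]
we get $-\arg F(w)=\sum_l(\beta(l)-\beta(l+b))$. This sum is nonnegative, and it is at most $\sum_l(\beta(l)-\beta(l+1))=\beta(0)\le\pi/2$.

\smallskip

$\bullet$ {\it The case $a,b>1$.} Let $Q(y)=ab\ {}_2F_1(1-a,1-b;2;y)$. Its Taylor coefficients are $O(l^{-a-b-1})$, so $Q\in C^1[0,1]$. Euler's transformation gives, for $0<y<1$,
\[
Q'(y)=\tfrac12\,ab(a-1)(b-1)\,(1-y)^{a+b-1}\,{}_2F_1(1+a,1+b;3;y)>0\,.
\]
For $\Re w>0$, we integrate term by term, using $\int_0^1(1-y)^{w-1}y^l\,dy=l!/(w)_{l+1}$. By Gauss's summation formula,
\[
1+\int_0^1(1-y)^{w-1}Q(y)\,dy={}_2F_1(-a,-b;w;1)=F(w)\,.
\]
Therefore
\begin{equation}\label{rep}
F(w)=1+\frac{Q(1)}w-\int_0^1(1-y)^w\,\frac{Q(1)-Q(y)}{1-y}\,dy\,,
\end{equation}
and this identity extends to $\Re w>-1$, $w\ne0$.

Near $w=0$, the definition \eqref{F} gives
\[
F(w)=\frac{\Gamma(a+b)}{\Gamma(a)\Gamma(b)}\Big(\frac1w+D+O(w)\Big)\,.
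\]
Comparing with \eqref{rep}, we find $Q(1)=\Gamma(a+b)/(\Gamma(a)\Gamma(b))>0$ and
\[
1-\int_0^1\frac{Q(1)-Q(y)}{1-y}\,dy=Q(1)\,D\,.
\]
If $\Re w\ge0$, then $\Re(1/w)\ge0$ and $|(1-y)^w|\le1$. Since $Q$ is increasing, \eqref{rep} yields $\Re F(w)\ge Q(1)D\ge0$.\hfill$\Box$

\end{document}
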